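# Exact mixed Mott plateau in a chain of spin-½ fermions and hard-core bosons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly the mixed Mott insulator $\rho_B+\rho_F=1$ of a one-dimensional mixture of spin-½ fermions and hard-core bosons, at large but finite boson-fermion repulsion $U_{BF}$. The result holds for any mass ratio if $U_{FF}\ge12\max(t_B,t_F)$, and for every $U_{FF}\ge0$ if $t_B\le t_F/25$. We prove that the ground state is phase separated and give both edges of its density plateau in closed form. They depend on neither $U_{BF}$ nor $\rho_F$. We also obtain the equation of state away from the plateau. For $U_{FF}=0$, $t_B\le 2t_F/\pi$ and large $U_{BF}$, the plateau is absent.

## I. Introduction

Bosonic and fermionic atoms can be cooled together, with control over their mutual repulsion. Experiments have produced a mixed Mott insulator, in which the two species jointly fill an optical lattice [1], and have observed demixing [2].

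For polarized fermions in one dimension, quantum Monte Carlo calculations established the plateau at $\rho_B+\rho_F=1$ and its mixed and demixed forms [3–5]. With hard-core bosons and equal hoppings, that problem maps onto the Hubbard chain and is solvable [6].

No such solution is known when the fermions carry spin. After a bosonization study [7], Avella, Mendoza-Arenas, Franco and Silva-Valencia [8] used the density matrix renormalization group to find plateaus at $\rho_B=1-\rho_F$ and $\rho_B=1-\rho_F/2$. They reported both even at $U_{FF}=0$. They also saw the width of the first level off, and the species separate, as $U_{BF}$ grows. Later numerical work treated soft-core bosons, spin imbalance and more flavors [9–11]. With soft-core bosons, the first plateau was not seen at $U_{FF}=0$ [9].

On the rigorous side, Grover recently bounded the Mott gap of the Hubbard model from below on any graph [12]. The work closest to ours is the proof of segregation in the Falicov–Kimball model by Freericks, Lieb and Ueltschi [13], extended by Ueltschi to a slowly hopping heavy species [14]. We borrow their strategy, which is to show that interfaces cost energy. In those papers the light particles do not interact with each other.

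Here the fermions interact, and the bosons may be as mobile as the fermions or more so. We obtain equalities for the energy and the plateau edges. The main new ingredients are a uniform lower bound on the surface energy of the Hubbard chain and an identity between open chains of different lengths.

Section II defines the model and reduces it to finite Hubbard chains. Section III solves the mixed Mott filling, and Sec. IV treats other fillings. Section V gives a criterion that covers further masses and weaker $U_{FF}$. Section VI concludes.

## II. Model

Set $t_F=1$, $U=U_{FF}\ge0$ and $V=U_{BF}$. On an open chain of $L$ sites,

$$
H=-\sum_{i,\sigma}(f^\dagger_{i\sigma}f_{i+1,\sigma}+\text{h.c.})-t_B\sum_i(b_i^\dagger b_{i+1}+\text{h.c.})+U\sum_i d_i+V\sum_i n_i^Bn_i . \tag{1}
$$

The bosons are hard-core, $t_B>0$, and $n_i$ is the fermion number. The projectors onto $n_i=0,1,2$ are $h_i,s_i,d_i$.

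The ground-state energy per site $\varepsilon(\rho_B,\rho_F)$ in the thermodynamic limit is convex. Its left and right derivatives in $\rho_B$ are denoted $\mu_B^-$ and $\mu_B^+$. The curve $\rho_B(\mu_B)$ has a plateau when $\mu_B^+>\mu_B^-$.

Let $H_\ell$ be the open Hubbard chain on $\ell$ sites, and $\varepsilon_H(n)$ its limiting energy per site at density $n$. Its pressure is

$$P(\mu)=\max_n[\mu n-\varepsilon_H(n)].$$

Particle-hole symmetry gives $P(U-\mu)=P(\mu)+U-2\mu$.

We take as known the Lieb–Wu solution [15,16] (see [17] for its mathematical status). With $w(\omega)=[\omega(1+e^{\omega U/2})]^{-1}$, the energy and the one-sided slopes of $\varepsilon_H$ at $n=1$ are

$$
\varepsilon_0=-4\int_0^\infty\! J_0J_1w\,d\omega,\qquad \mu_-=2-4\int_0^\infty\! J_1w\,d\omega,\qquad \mu_+=U-\mu_- . \tag{2}
$$

The Mott gap $\mu_+-\mu_-$ is positive exactly when $U>0$. On $[\mu_-,\mu_+]$ one has $P(\mu)=\mu-\varepsilon_0$, and we write $P_\pm=\mu_\pm-\varepsilon_0$. We need the bounds

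$$
4/\pi\le P_-<2,\qquad P_-\ge2-7.3/U^3,\qquad 0\le\mu_-<2 . \tag{3}
$$

To obtain them, integrate by parts:

$$2-P_-=4\int J_1(1-J_0)w\,d\omega=2\int(1-J_0)^2(-w')\,d\omega .$$

The weight $-w'$ is positive. It decreases with $U$ because $1/(1+e^y)$ is convex for $y\ge0$. Since $P_-=4/\pi$ at $U=0$, the first bound follows. The estimate $|J_1(1-J_0)|\le\omega^3/8$ gives $2-P_-\le6\zeta(3)/U^3$, which is the second. The third follows from $-4/\pi\le\varepsilon_0\le0$.

For a given $\mu$, with $P=P(\mu)$, define

$$
K_\ell=H_\ell-\mu N+P\ell,\qquad K_\ell^{t}=K_\ell-t(h_1+h_\ell). \tag{4}
$$

Placing copies of a ground state side by side shows that $K_\ell\ge0$. Let $\sigma(\mu)$ be the infimum of the eigenvalues of $K_\ell^{t_B}$ over all $\ell\ge1$ and all $N\ge1$.

**Lemma 1 (reduction).** *Suppose that $P\ge2t_B$, $\sigma(\mu)>0$ and*

$$V-\mu>\max\{4,\ 4t_B,\ 8(2+t_B^2)/\sigma(\mu)\}.$$

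*Let $\mathcal N$ count the maximal boson-free intervals that contain a fermion. Then, for some $\gamma>0$ independent of $L$,*

$$
H-\mu N_F+P(L-N_B)\ \ge\ \gamma\Big(\mathcal N+\sum_i n_i^Bn_i\Big). \tag{5}
$$

*If $\mu$ is a supporting slope of $\varepsilon_H$ at $n$, $0<\rho_B<1$ and $\rho_F=n(1-\rho_B)$, then*

$$
\varepsilon=(1-\rho_B)\,\varepsilon_H(n),\qquad \mu_B^-\le P(\mu)\le\mu_B^+ . \tag{6}
$$

*The ground states at these densities are phase separated, meaning that $\langle\mathcal N\rangle$ and $\sum_i\langle n_i^Bn_i\rangle$ are $o(L)$.*

*Proof.* Put $\alpha=(V-\mu)/4$. On the left of (5), a site with a boson contributes at least $4\alpha n_i$. The terms inside a maximal boson-free interval add up to $K_\ell$. It remains to bound the bonds that touch a boson.

Fermion hopping conserves the boson positions. For any $x>0$,

$$-(f_{i\sigma}^\dagger f_{j\sigma}+\text{h.c.})\ge-xn_{i\sigma}-n_{j\sigma}/x .$$

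Between two bosons take $x=1$, at a cost $n_i+n_j$. If only site $i$ has a boson, take $x=\alpha$, at a cost of at most $\alpha n_i+2(1-h_j)/\alpha$.

Boson hopping conserves the fermion occupations, and

$$-t_B(b_i^\dagger b_j+\text{h.c.})\ge-t_Bx\,n_i^B(1-n_j^B)-(t_B/x)\,n_j^B(1-n_i^B).$$

Choose $x=1$, $t_B/\alpha$ or $\alpha/t_B$ according as $n_i=n_j$, $n_i<n_j$ or $n_i>n_j$. This rule is symmetric in the two sites. With the boson at $i$, the cost is $t_B$, $t_B^2/\alpha$ or $\alpha$, respectively. Each is at most

$$t_Bh_j+\alpha n_i+t_B^2(1-h_j)/\alpha .$$

A boson site thus pays at most $2\alpha n_i$ per bond, which its on-site term covers. Each end of a boson-free interval pays at most $t_Bh_j+(2+t_B^2)(1-h_j)/\alpha$.

An interval without fermions therefore contributes at least $P\ell-2t_B\ge0$. Any other interval contributes at least $\sigma(\mu)-2(2+t_B^2)/\alpha>0$. Applying this argument with a slightly smaller $V$ supplies the last term of (5).

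Inequality (5) gives $\varepsilon\ge\mu\rho_F-P(1-\rho_B)$ at all densities. At the stated densities, a fully packed boson domain next to a Hubbard domain of density $n$ attains this bound. This proves (6). It also shows that the left side of (5) has ground-state expectation $o(L)$. ∎

## III. Mixed Mott filling $\rho_B+\rho_F=1$

**Theorem 1.** *Assume either*

*(a) $U\ge12\max(1,t_B)$, or*

*(b) $t_B\le1/25$ and $U\ge0$.*

*Let $V\ge57(2+t_B^2)(U+3)$. For every $0<\rho_F<1$, the ground state at $\rho_B=1-\rho_F$ is phase separated, $\varepsilon=\rho_F\varepsilon_0$, and*

$$
\boxed{\ \mu_B^-=\max(P_-,\,2t_B),\qquad \mu_B^+=P_+\ }\tag{7}
$$

For heavy bosons, the plateau width is thus exactly the Lieb–Wu gap. For equal hoppings, $\mu_B^-=2$ and the width is

$$
\Delta^B=U-4+4\int_0^\infty\frac{J_1(\omega)[1+J_0(\omega)]}{\omega(1+e^{\omega U/2})}\,d\omega . \tag{8}
$$

There are no corrections in $1/V$. A particle-hole transformation of both species carries these results to the line $\rho_B+\rho_F=2$.

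The proof consists in showing that $\sigma(\mu)>0$ throughout the plateau. We first bound the occupation of an end site.

Let $\ell\ge2$, let $\Omega$ be the lowest eigenvalue of $K_\ell^t$ over all $N$, and let $T_{12}$ be the hopping on the first bond. In a ground state,

$$0=\langle h_1(K_\ell^t-\Omega)h_1\rangle+\langle h_1T_{12}s_1\rangle,\qquad \|h_1T_{12}s_1\|=\sqrt2 .$$

The Schwarz inequality then gives, for $\delta>0$,

$$
h_1(K_\ell^t-\Omega)h_1\ge\delta h_1\quad\Longrightarrow\quad\langle h_1\rangle\le2\langle s_1\rangle/\delta^2 . \tag{9}
$$

The same holds with $d_1$ in place of $h_1$, and at the other end. Comparing with trial states in which site 1 is singly occupied, we may take $\delta=\mu-t$ for $h_1$ and $\delta=U-\mu$ for $d_1$. Hence, for $\mu>t$ and for $\mu<U$ respectively,

$$
\langle h_1+h_\ell\rangle\le\frac4{(\mu-t)^2},\qquad\langle d_1+d_\ell\rangle\le\frac4{(U-\mu)^2}. \tag{10}
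$$

**Lemma 2 (surface energy).** *Let $p=\min\{P(\mu),P(U-\mu)\}>0$, $\nu=p^2/(2p^2+4)$ and $v=\nu(1-\nu)$. Let $g$ be the positive root of*

$$g\,(g+U+v^{-1/2})=4v .$$

*Then $K_\ell\ge\min(p,g)$ for every $\ell\ge1$.*

*Proof.* Let $\Omega_\ell$ be the lowest eigenvalue of $K_\ell$, and put $\Omega_*=\inf_\ell\Omega_\ell\ge0$. Choose $\ell$ with $\Omega_\ell\le\Omega_*+\epsilon$, where $0<\epsilon<p$. Take expectations in the normalized projector onto the ground space. This state commutes with $N$ and is invariant under spin rotations and reflection. Write $h,s,d$ for the occupation probabilities of an end site, and $q=s/2+d$ for its density per spin.

For $\ell\ge2$, fixing site 1 to be empty costs at least $P(\mu)+\Omega_{\ell-1}$. Fixing it to be doubly occupied costs at least $P(U-\mu)+\Omega_{\ell-1}$. So (9) applies with $\delta=p-\epsilon$, giving $h,d\le\beta s$ with $\beta=2/(p-\epsilon)^2$. Since $h+s+d=1$, both $q$ and $1-q$ are at least $1/(2+2\beta)$. This number tends to $\nu$ as $\epsilon\to0$.

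For $\ell=1$, either $\Omega_1\ge p$, or the site is singly occupied and $q=1/2$. The first case already gives $\Omega_*\ge p-\epsilon$, so we may assume the bound on $q$.

Now join two copies of the state by a hopping bond $T$. Write $K_{2\ell}-2\Omega_\ell=K'+T$, so that $K'$ annihilates the product state. Each copy conserves both spin populations. Therefore

$$\langle T\rangle=\langle T^3\rangle=0,\qquad\langle T^2\rangle=4q(1-q).$$

Put $\kappa=\langle f^\dagger_{2\sigma}f_{1\sigma}\rangle$, with $\kappa=0$ if $\ell=1$. Direct commutation gives

$$
A_+=\langle f_{1\sigma}[K_\ell,f^\dagger_{1\sigma}]\rangle=\kappa+U(q-d)-\mu(1-q),
$$

$$
A_-=\langle f^\dagger_{1\sigma}[K_\ell,f_{1\sigma}]\rangle=\kappa-Ud+\mu q .
$$

It follows that

$$\langle TK'T\rangle=4[qA_++(1-q)A_-]=4[\kappa+U(q^2-d)].$$

The one-body density matrix lies between 0 and 1, so $\kappa^2\le q(1-q)$. Also $d\ge\max(0,2q-1)$, so $q^2-d\le q(1-q)$. Consequently

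$$D=\langle TK'T\rangle/\langle T^2\rangle\le U+[q(1-q)]^{-1/2}.$$

Acting on the product state with $1+xT$ and optimizing over $x$ lowers the energy by the positive root $g'$ of $g'(g'+D)=4q(1-q)$. Thus

$$\Omega_*\le\Omega_{2\ell}\le2\Omega_*+2\epsilon-g'.$$

Since $\liminf_{\epsilon\to0}g'\ge g$, the lemma follows. ∎

For $\mu\in[\mu_-,\mu_+]$ one has $p\ge P_-$. By (3), $v\ge0.1737$ for all $U$, and $v\ge0.222$ for $U\ge12$. On this interval, therefore,

$$
K_\ell\ge g_0,\qquad g_0=\begin{cases}0.69/(U+2.7),&U<12,\\[2pt]0.888/(U+2.2),&U\ge12.\end{cases}\tag{11}
$$

At large $U$ this surface energy is only of order $1/U$. Near the lower plateau edge, a hole can gain energy of order $t_B$ at an interface. The following identity shows how that gain is compensated.

**Lemma 3 (length identity).** *For $U\ge0$, $\ell\ge2$ and $N\le\ell-1$, the operators $H_\ell+n_1+n_\ell$ and $H_{\ell-1}$ have the same $N$-particle ground-state energy.*

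The identity is suggested by the Bethe equations with boundary potentials [19]. The proof below does not assume that Bethe states are complete.

*Proof.* By spin symmetry we may take $N_\uparrow=\lceil N/2\rceil$ and $N_\downarrow=\lfloor N/2\rfloor$. The Perron–Frobenius theorem makes both ground states nondegenerate in this sector. Their energies are therefore real analytic in $U$, and it suffices to treat small $U>0$.

We use the standard coordinate Bethe ansatz for the open chain [16,18,19]. For $x_1\le\dots\le x_N$, let

$$\psi(x)=\sum_{\mathbf p}A(\mathbf p)e^{i\mathbf p\cdot x},$$

where $\mathbf p$ runs over the signed permutations of $(k_1,\dots,k_N)$ and $A(\mathbf p)$ is a spin vector. Extend $\psi$ antisymmetrically. It solves the bulk equation, with energy $-2\sum_j\cos k_j$, if exchanging $p_j$ and $p_{j+1}$ multiplies $A$ by $-\Pi_{j,j+1}R_{j,j+1}(\sin p_j-\sin p_{j+1})$. Here $\Pi$ exchanges two spins, $S$ projects onto their singlet, and

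$$R_{ij}(u)=1-\frac{iU}{u+iU/2}\,S_{ij}.$$

Impose also that reversing $p_1$ multiplies $A$ by $-1$, and that reversing $p_N$ multiplies it by $-e^{2i\ell p_N}$. The plane-wave sum is then odd in $x_1$ about $0$, and odd in $x_N$ about $\ell$. By the Yang–Baxter equation, these rules are consistent when $a=A(k)$ satisfies

$$
Z_ja=e^{2i\ell k_j}a,\qquad j=1,\dots,N. \tag{12}
$$

The $Z_j$ commute. Each is an ordered product of the factors $R_{ji}(\sin k_i-\sin k_j)$ and $R_{ji}(-\sin k_i-\sin k_j)$ over $i\ne j$.

One such function solves both problems. Evaluated on the integers $1,\dots,\ell-1$, it solves the eigenvalue equation of $H_{\ell-1}$.

Evaluate it instead on the $\ell$ points $\frac12,\dots,\ell-\frac12$. The bulk equation still holds, since for each choice of signs the shift multiplies all permuted waves by the same factor. Oddness gives $\psi(-\frac12,\dots)=-\psi(\frac12,\dots)$, and likewise at the right end. These are exactly the boundary conditions of $H_\ell+n_1+n_\ell$.

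It remains to construct a solution that gives the two ground states. Put $U=\epsilon^2$ and $\theta_r=\pi r/\ell$. For $r\le\lfloor N/2\rfloor$, pair the indices $j=2r-1$ and $j'=2r$, and set

$$k_j=\theta_r+\epsilon\xi_j,\qquad k_{j'}=\theta_r+\epsilon\xi_{j'}.$$

For odd $N$, also set $k_N=\theta_{(N+1)/2}+\epsilon\xi_N$. Because $N\le\ell-1$, the numbers $\sin\theta_r$ are positive and distinct, and $\cos\theta_r>0$ for every pair.

Near any point with $\xi_j>\xi_{j'}$ in each pair, the commuting matrices $X_j=(Z_j-1)/(i\epsilon)$ are analytic in $(\epsilon,\xi)$. At $\epsilon=0$,

$$X_j=-X_{j'}=\frac{S_{jj'}}{(\xi_j-\xi_{j'})\cos\theta_r},$$

and $X_N=0$ for an unpaired index. In our spin sector, $\sum_rX_{2r-1}$ then has a simple largest eigenvalue. Its eigenvector is the product of pair singlets, with any unpaired spin up. It continues analytically to a common eigenvector $a(\epsilon,\xi)$ of all the $X_j$.

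For this vector, (12) reduces at $\epsilon=0$ to

$$2\ell\xi_j=-2\ell\xi_{j'}=\frac1{(\xi_j-\xi_{j'})\cos\theta_r},$$

together with $2\ell\xi_N=0$ for an unpaired index. The solution is $\xi_j=-\xi_{j'}=(4\ell\cos\theta_r)^{-1/2}$. The Jacobian is $2\ell$ times the identity plus a positive semidefinite matrix. The implicit function theorem therefore solves (12) for small $\epsilon$.

As $\epsilon\to0$, all the $R$ matrices tend to 1. Hence $\psi$ tends to a nonzero multiple of the Slater determinant with orbitals $\sin\theta_rx$. On either set of sites, this determinant is the nondegenerate ground state at $U=0$. For small $\epsilon$, both evaluations of $\psi$ are thus nonzero ground states, and they have the same energy. ∎

**Proof of Theorem 1.** We show that

$$
\sigma(\mu)\ge\frac1{7(U+3)}\qquad\text{for }\max(\mu_-,\,2t_B+\varepsilon_0)\le\mu\le\mu_+ . \tag{13}
$$

This interval is nonempty by (3). Write $t=t_B$. For $\ell=1$ and $N\ge1$, the boundary term vanishes and (11) suffices. So take $\ell\ge2$. On $[\mu_-,\mu_+]$,

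$$
K_\ell=H_\ell-\varepsilon_0\ell+\mu(\ell-N). \tag{14}
$$

*Small $U$.* In case (b) with $U\le4$, we have $g_0\ge0.72/(U+3)$ and $2t\le0.56/(U+3)$. The bound $K_\ell^t\ge g_0-2t$ proves (13). From now on $U\ge4$.

*Upper edge.* Since $\mu_+>U-2$, Eqs. (10) and (11) give

$$
K_\ell^t(\mu_+)\ge g_0-\frac{4t}{(U-2-t)^2}. \tag{15}
$$

By (14), this bound also holds at smaller $\mu$ in all sectors with $N\ge\ell$.

*Lower edge, $t\le1$.* Choose a ground state of $K_\ell^t(\mu_-)$ with definite $N$. If $N\ge\ell$, use (15). Otherwise use $h_i=1-n_i+d_i$ to write

$$K_\ell^t=(1-t)K_\ell+t(K_\ell+n_1+n_\ell-2)-t(d_1+d_\ell).$$

By Lemma 3 and (11), the operator $K_\ell+n_1+n_\ell-2$ is at least $g_0+P_--2$ in this sector. Equations (3) and (10) then bound the ground-state energy from below by

$$
g_0-t\left[\frac{7.3}{U^3}+\frac4{(U-2)^2}\right]. \tag{16}
$$

The lowest eigenvalue is concave in $\mu$ by (14). The smaller of (15) and (16) therefore bounds it on all of $[\mu_-,\mu_+]$.

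*Light bosons, $t>1$.* Only the sectors $N<\ell$ remain. Put $\mu_0=2+\varepsilon_0$, which lies in $[\mu_-,\mu_+]$. Since $P\ge2t$ and $\ell-N\ge1$,

$$K_\ell^t(\mu)=K_\ell^1(\mu_0)+(P-2)(\ell-N)-(t-1)(h_1+h_\ell)\ge K_\ell^1(\mu_0).$$

The bound for $t=1$ therefore applies.

*Constants.* In case (a), $g_0\ge0.888/(U+3)$, and the subtracted terms in (15) and (16) are at most $0.741/(U+3)$. In case (b), $g_0\ge0.69/(U+3)$, and they are at most $0.32/(U+3)$. This proves (13).

Since $\mu\le U$, the assumption on $V$ lets us apply Lemma 1 with $n=1$ throughout the interval in (13). This gives phase separation, $\varepsilon=\rho_F\varepsilon_0$, and

$$\mu_B^-\le\max(P_-,2t_B),\qquad\mu_B^+\ge P_+ .$$

Three trial states give the converse. Adding $\delta L$ bosons and compressing the Hubbard domain changes the energy per site by $P_+\delta+o(\delta)$. Removing them and expanding that domain changes it by $-P_-\delta+o(\delta)$. Removing them and leaving mobile vacancies in the boson domain changes it by $-2t_B\delta+o(\delta)$. Hence, whenever $\varepsilon=\rho_F\varepsilon_0$,

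$$
\mu_B^-\ge\max(P_-,2t_B),\qquad\mu_B^+\le P_+ . \tag{17}
$$

This completes the proof. ∎

At $V=0$ the energy is $\varepsilon_H(\rho_F)-(2t_B/\pi)\sin\pi\rho_B$, which is strictly below $\rho_F\varepsilon_0$. Since $\varepsilon$ is constant for large $V$, it cannot be analytic in $V$. Demixing is therefore reached through a true ground-state transition.

## IV. Other fillings

The same lemmas give the equation of state off the commensurate line. Let $n=\rho_F/(1-\rho_B)$ with $0<\rho_B<1$. The two families of Ref. [8] correspond to $n=1$ and $n=2$.

**Theorem 2.** *Fix $0<n_1<n_2<2$. For sufficiently large finite $V$, the ground state is phase separated and*

$$
\varepsilon(\rho_B,\rho_F)=(1-\rho_B)\,\varepsilon_H\!\left(\frac{\rho_F}{1-\rho_B}\right) \tag{18}
$$

*in each of the following cases:*

*(i) $n_1\le n\le n_2$, with $U\ge0$ arbitrary and $t_B\le t_*(U,n_1,n_2)$, where $t_*>0$;*

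*(ii) $1\le n\le n_2$, with $t_B$ arbitrary and $U\ge U_*(t_B,n_2)$.*

*Proof.* Let $\mu$ be a supporting slope of $\varepsilon_H$ at $n\ge n_1$. Convexity and comparison with free fermions give

$$\mu\ge\frac{\varepsilon_H(n)}n\ge-\frac{4\sin(\pi n_1/2)}{\pi n_1}>-2 .$$

Fully polarized trial states then bound $P(\mu)$ from below by a positive constant independent of $U$. The same argument at density $2-n$ bounds $P(U-\mu)$ and gives $\mu<U+2$. Lemma 2 yields $K_\ell\ge c/(U+1)$, with $c=c(n_1,n_2)>0$.

In case (i), $\sigma(\mu)\ge c/(U+1)-2t_B$. For small $t_B$ this is positive, and $P\ge2t_B$.

In case (ii), take $n_1=1/2$ and $\mu\ge\mu_+>U-2$. By (10),

$$\sigma(\mu)\ge\frac c{U+1}-\frac{4t_B}{(U-2-t_B)^2}.$$

For large $U$ this is positive, and $P\ge P_+\ge2t_B$.

In both cases Lemma 1 applies, uniformly in $n$. ∎

Differentiating (18) gives $\mu_B=n\varepsilon_H'(n)-\varepsilon_H(n)$, which is the pressure of the Hubbard domain. In the interior of the stated ranges, plateaus therefore correspond exactly to cusps of $\varepsilon_H$. The Bethe-ansatz solution has a single cusp, at $n=1$ for $U>0$ [16].

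Taking $n_1=\rho_F$ in case (i) shows that, for heavy bosons, there is no other plateau from $\rho_B=0$ up to any prescribed distance from $1-\rho_F/2$.

## V. Mass imbalance

At $\mu=U/2$, reflection positivity gives a better bound on the interface energy. It extends phase separation to a wider range of masses and interactions. Let $m$ be the lowest eigenvalue of

$$
M=\begin{pmatrix}U-2t_B&-\sqrt2&0\\-\sqrt2&0&-\sqrt2\\0&-\sqrt2&U\end{pmatrix},
$$

and put $\eta=\min(m-2\varepsilon_0,\,-\varepsilon_0)$.

**Theorem 3.** *Suppose that $\eta>0$ and $U/2-\varepsilon_0\ge2t_B$. These conditions hold if $U\ge5\max(1,t_B)$, and also if $U=0$ and $t_B\le2/\pi$. Let*

$$V-U/2>\max\{4,\ 4t_B,\ 8(2+t_B^2)/\eta\}.$$

*Then, for $0<\rho_F<1$ and $\rho_B=1-\rho_F$, the ground state is phase separated, $\varepsilon=\rho_F\varepsilon_0$, and (17) holds. There is a plateau if and only if $U>0$.*

*Proof.* We use the ground-state reflection inequality of Ref. [20], with a particle-hole reflection as in Ref. [21] and an iteration as in Ref. [22].

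At $\mu=U/2$, the site term of $K_\ell$ is $\frac U2(h_i+d_i)-\varepsilon_0$. Represent each spin species by Pauli operators through a Jordan–Wigner transformation. Cut the chain at a bond, and exchange raising and lowering operators on the right part. This interchanges $h$ and $d$ there and preserves the bulk terms. The operator takes the form

$$A\otimes1+1\otimes B-\sum_CC\otimes C',$$

with real matrices. Here $C$ runs over the four raising and lowering operators next to the cut, and $C'$ is its mirror image.

Write a real ground state in Schmidt form, $\sum_ac_a\,u_a\otimes v_a$ with $c_a\ge0$. Then

$$\langle C\otimes C'\rangle=\sum_{a,b}c_ac_bC_{ab}C'_{ab}\le\tfrac12\sum_{a,b}c_ac_b\,(C_{ab}^2+C_{ab}'^2).$$

The energy is thus at least the average of the energies of $\sum_ac_au_a\otimes u_a$ and $\sum_ac_av_a\otimes v_a$ in the two doubled chains.

Each doubled chain has the term $-t_Bh$ at one end and $-t_Bd$ at the other. Let $\omega_r$ be the lowest energy of such a chain with $2r$ sites. Cutting off the first site gives

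$$K_\ell^{t_B}\ge\tfrac12(\omega_1+\omega_{\ell-1})\quad(\ell\ge2),\qquad\omega_r\ge\tfrac12(\omega_1+\omega_{2r-1}).$$

Since $\omega_r\ge-2t_B$, taking the infimum in the second inequality gives $\inf_r\omega_r=\omega_1$.

For two sites, the Schmidt vectors can be chosen as occupation states. The doubled vectors then have $N_\uparrow=N_\downarrow=1$, so the minimum $\omega_1$ is attained in that sector. Apart from the constant $-2\varepsilon_0$, the triplet there has energy zero and the singlet block is $M$. Thus $\omega_1=m-2\varepsilon_0$.

An occupied single site has energy at least $-\varepsilon_0$. Hence $\sigma(U/2)\ge\eta$, and Lemma 1 gives the energy and phase separation. The bounds (17) follow.

If $U=0$, then $P_-=P_+$, and (17) excludes a plateau. If $U>0$, combine the bound at $U/2$ with $K_\ell^{t_B}(\mu_+)\ge-2t_B$. Concavity gives

$$\sigma\big(U/2+\theta(\mu_+-U/2)\big)\ge(1-\theta)\eta-2t_B\theta,\qquad 0\le\theta\le1 .$$

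Lemma 1 then applies on an interval of $\mu$, so the plateau has positive width.

It remains to check the two parameter ranges. In both, $U/2-\varepsilon_0\ge2t_B$ is immediate. With $y=-2\varepsilon_0>0$, the condition $\eta>0$ reads

$$
U-2t_B+y>0,\qquad y>\frac2{U-2t_B+y}+\frac2{U+y}. \tag{19}
$$

For $U=0$ and $t_B\le2/\pi$, we have $y=8/\pi$. The right side is at most $3\pi/4$, which is smaller.

For $U\ge5\max(1,t_B)$, note that $2J_0J_1/\omega$ is the characteristic function of a symmetric distribution with variance $3/4$. It is therefore at least $1-3\omega^2/8$. Equation (2) gives $y\ge z/U$, where $z=8\ln2-22/U^2\ge4.66$.

Put $u=z/U^2$, so that $0<u<1/4$. Condition (19) is monotone in $y$, and it follows from

$$\frac2{0.6+u}+\frac2{1+u}\le\frac{16}3-5.5u<5.54-4.8u\le z .$$

The first step is the chord bound for a convex function on $[0,1/4]$. ∎

Reference [8] found that the mixed Mott lobe disappears for $t_B=5$ and $U=2$. Theorem 3 shows that, at this mass ratio, the lobe is present for $U\ge25$ and large $V$. In the other direction, for $t_B\le2/\pi$, no mixed Mott plateau survives at large $V$ without fermion-fermion repulsion.

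## VI. Conclusions

At strong, finite boson-fermion repulsion, the mixed Mott state consists of packed bosons coexisting with a half-filled Hubbard chain. Its plateau is the range of pressures over which both domains are incompressible. Equation (7) gives that range exactly. It shows that the saturation and demixing seen numerically in Ref. [8] become exact beyond a finite coupling, in the regimes covered here. Equation (18) extends the solution to other densities.

Our thresholds are sufficient conditions and are not optimized. The required $U_{BF}$ is far larger than the values simulated in Ref. [8], so the theorems do not test those data. We have not determined the edges of the plateau at $\rho_B=1-\rho_F/2$. Whether the mixed Mott plateau persists at large $U_{BF}$ for equal hoppings and small $U_{FF}$, including $U_{FF}=0$, remains open.
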